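\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\GG{\mathcal{G}}
\def\FF{\mathcal{F}}
\def\RR{\mathcal{R}}
\def\GL{\mathrm{GL}}
\def\FC{\mathrm{FC}}
\def\diag{\mathrm{diag}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\End}{End}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Subspace profiles and rank stability]{Subspace profiles, splitting subspaces\\ and rank stability of polycyclic groups}
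\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Elek and Grabowski asked whether polycyclic groups are stable with respect to the rank metric: if unitary matrices satisfy the defining relations of the group up to errors of small normalized rank, are they close to a representation? We determine exactly when this is the case. A virtually polycyclic group is stable if and only if, in every quotient of every subgroup of finite index, the centre meets the commutator subgroup in a finite group. In particular, a finitely generated nilpotent group is stable only if it is virtually abelian, whereas $\ZZ^d\rtimes_A\ZZ$ is stable for every hyperbolic matrix $A$. The proof uses the principal partition of a matroid to find almost invariant subspaces, and then tiles an approximate representation by means of splitting subspaces.
\end{abstract}
\maketitle
\tableofcontents

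\section{Introduction}
Write $\rk A$ for the rank of a matrix $A$. If $A$ is a square complex matrix, let $\widehat A$ be the infinite matrix obtained by padding $A$ with zeros, so that matrices of different sizes can be compared. Let $\Gamma=\langle S\mid\RR\rangle$ be a finitely presented group.

\begin{definition}[Elek and Grabowski \cite{EG}]\label{def:stable}
A tuple $A=(A_s)_{s\in S}$ of unitary $n\times n$ matrices is a \emph{$\delta$-solution} if $\rk(w(A)-I)\leq\delta n$ for each $w\in\RR$. The group $\Gamma$ is \emph{stable with respect to the rank metric}, or simply \emph{stable}, if for each $\varepsilon>0$ there is a $\delta>0$ such that every $\delta$-solution, of any size $n$, satisfies
\begin{align*}
\rk\bigl(\widehat{A_s}-\widehat{\rho(s)}\bigr)\leq\varepsilon n\quad(s\in S)
\end{align*}
for some $m$ and some homomorphism $\rho:\Gamma\to\GL_m(\CC)$.
\end{definition}

This paper is concerned with the following question.

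\begin{problem}\label{prob:main}
Are polycyclic groups stable? If not, which of them are?
\end{problem}

The first question was raised in the introduction of \cite{EG}, where it is singled out as perhaps the most interesting one left open. Its motivation comes from permutations with the Hamming metric. In that setting Arzhantseva and P\u{a}unescu \cite{AP} proved that finitely generated abelian groups are stable, and Becker, Lubotzky and Thom \cite{BLT} extended this to all virtually polycyclic groups. For the rank metric the following is known.

\begin{theorem}\label{thm:EG}\cite{EG}
The groups $\ZZ^d$ are stable. Abels' groups, which are finitely presented and solvable but not polycyclic, are not stable.
\end{theorem}

Bauer, Blachar and Greenfeld \cite{BBG} studied a version of stability for algebras, in which the given matrices are arbitrary. They proved that finite-dimensional algebras are stable, and they found many unstable algebras, the Weyl algebra among them. We keep the unitarity assumption of Definition~\ref{def:stable} throughout.

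To state our answer, write $Z(G)$ for the centre of a group $G$ and $G'$ for its commutator subgroup.

\begin{definition}\label{def:obstructed}
A virtually polycyclic group is \emph{obstructed} if some subgroup of finite index has a quotient $G$ for which $Z(G)\cap G'$ is infinite.
\end{definition}

Since $Z(G)\cap G'$ is a finitely generated abelian group, it is infinite precisely when it contains an element of infinite order.

\begin{theorem}\label{thm:main}
A virtually polycyclic group is stable if and only if it is not obstructed.
\end{theorem}

The proof that obstructed groups are unstable is elementary, and is close in spirit to the Weyl algebra example of \cite{BBG}. Most of the paper is devoted to the converse, which we obtain in a stronger form.

\begin{theorem}\label{thm:strong}
Let $\Gamma=\langle S\mid\RR\rangle$ be virtually polycyclic and not obstructed. For each $\varepsilon>0$ there exist $\delta>0$ and $N$ with the following property. For every $\delta$-solution $A$ of size $n$ there is a homomorphism $\rho:\Gamma\to\GL_n(\CC)$, which is a direct sum of representations of dimension at most $N$, such that $\rk(A_s-\rho(s))\leq\varepsilon n$ for all $s\in S$.
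\end{theorem}

The criterion is easy to apply.

\begin{corollary}\label{cor:examples}\leavevmode
\begin{enumerate}
\item A finitely generated virtually nilpotent group is stable if and only if it is virtually abelian.
\item For $A\in\GL_d(\ZZ)$, the group $\ZZ^d\rtimes_A\ZZ$ is stable if and only if every Jordan block of $A$ whose eigenvalue is a root of unity has size one.
\item Among virtually polycyclic groups, stability is a commensurability invariant and passes to quotients.
\end{enumerate}
\end{corollary}

Thus the integral Heisenberg group is unstable, although it is stable for permutations \cite{BLT} and for the normalized Hilbert--Schmidt norm \cite{HS}. On the other hand, part (2) gives stable groups of exponential growth. We know of no earlier stable polycyclic group that is not virtually abelian.

One of our constructions is related to the profile of a subspace with respect to a diagonal operator. Profiles were introduced by Bender, Coley, Robbins and Rumsey \cite{BCRR}. The diagonal case was worked out by Prasad and Ram \cite{PR} and by Ram and Schlosser \cite{RS}, who analyse it by block elimination on pivots. To a finite subset $F$ of the group we attach a subspace whose profile is a partition of $|F|$. The parts of this partition are accounted for by canonical subspaces which grow with $F$, so a F\o lner set in the group produces an almost invariant subspace in any module. An elimination argument then shows that it can be used as a tile, and the tiles are placed along a splitting subspace.

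Several of the tools have antecedents elsewhere. The subspaces of Section~\ref{sec:profiles} form the principal partition of a matroid \cite{Fu}, and the profile that occurs there is its rank partition \cite{DdS}. Amenability of group algebras and permutation modules was established by Bartholdi \cite{Bar}. Tilings of approximate representations appear in \cite{El,EG}, and the use of locally linearly dependent operators \cite{Am,BS} to construct them is an idea of Bachner \cite{Bac}, who treats amenable algebras without zero divisors. Lemma~\ref{lem:pivot} adapts an argument of Stafford \cite{St}; see \cite{JL} for a related application to rank functions. The one deep result that we quote is Roseblade's description of prime ideals in polycyclic group algebras \cite{Ro}.

Section~\ref{sec:obstruction} proves the instability of obstructed groups. Section~\ref{sec:profiles} constructs almost invariant subspaces and relates them to profiles. Limit modules and splitting subspaces are the subject of Section~\ref{sec:limit}, and tiles are the subject of Section~\ref{sec:tiles}. In Section~\ref{sec:prime} we show that an unobstructed group has enough finite-dimensional representations. Section~\ref{sec:proof} completes the proofs of the results above.

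We use without comment the standard facts that a virtually polycyclic group is finitely presented, amenable, residually finite and virtually torsion-free, that its subgroups and quotients are virtually polycyclic, and that its group algebra over a field is left and right Noetherian \cite{Pa,Se}.

\section{Diagonal operators and the central obstruction}\label{sec:obstruction}
In this section we show that obstructed groups are not stable. Fix a complex number $\zeta$ of modulus one that is not a root of unity. The mechanism is already visible in the smallest case.

\begin{example}
The Heisenberg group is generated by $a,b,c$, where $c$ is central and $ba=cab$. Let $A$ be the cyclic shift $e_j\mapsto e_{j+1}$ on $\CC^n$, and put
\begin{align*}
B=\diag(1,\zeta,\ldots,\zeta^{n-1}),\qquad C=\zeta I.
\end{align*}
These matrices are unitary, $C$ is central, and $\rk(BA-CAB)=1$. In a representation $\rho$, each generalized eigenspace of $\rho(c)$ is invariant, and $\rho(c)$ is a commutator on it. Taking determinants shows that the eigenvalue is a root of unity. Hence $\rk(C-\rho(c))=n$ for every representation $\rho$ of dimension $n$.
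\end{example}

The next lemma lets us shrink the subgroup in Definition~\ref{def:obstructed}.

\begin{lemma}\label{lem:transfer}
If $G_0$ has finite index in $G$ and $z\in Z(G)\cap G'$, then some positive power of $z$ lies in $G_0'$.
\end{lemma}
\begin{proof}
Replacing $z$ by a power, assume that $z\in G_0$. The transfer homomorphism $G\to G_0/G_0'$ kills $G'$, and it sends the central element $z$ to the class of $z^{[G:G_0]}$.
\end{proof}

\begin{proposition}\label{prop:unstable}
An obstructed group is not stable.
\end{proposition}
\begin{proof}
Let $H$ have finite index in $\Gamma$, let $\pi:H\to G$ be surjective, and let $z\in Z(G)\cap G'$ have infinite order. The torsion-free rank of the abelianization of a subgroup of $\Gamma$ is at most the Hirsch length of $\Gamma$. By Lemma~\ref{lem:transfer} we may therefore assume that no subgroup of finite index in $H$ has an abelianization of larger rank than $H/H'$. Choose $h\in H'$ with $\pi(h)=z$.

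We claim that the eigenvalues of $\rho(h)$ are roots of unity for every finite-dimensional complex representation $\rho$ of $\Gamma$. By the Lie--Kolchin--Mal'cev theorem, some subgroup $H_1$ of finite index in $H$ has triangularizable image. The map $H_1/H_1'\to H/H'$ has finite cokernel, so by the choice of $H$ it has finite kernel. Thus a positive power of $h$ lies in $H_1'$. Since $\rho(H_1')$ is unipotent, the claim follows.

Let $L=\pi^{-1}(\langle z\rangle)$, and let $\chi$ be the character of $L$ with $\chi(l)=\zeta^j$ when $\pi(l)=z^j$. The representation of $\Gamma$ induced from $\chi$ has a basis $(e_x)_{x\in\Gamma/L}$ such that $ge_x$ is a multiple of $e_{gx}$ by a scalar of modulus one. As $z$ is central in $G$, we have $he_x=\zeta e_x$ for all $x\in H/L$.

Since $\Gamma$ is amenable, there is a F\o lner sequence of finite subsets $X\subseteq\Gamma/L$. Write $n=|X|$. The translates of $H/L$ partition $\Gamma/L$ into $[\Gamma:H]$ parts, so the F\o lner property gives
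\begin{align*}
|X\cap H/L|=\frac{n}{[\Gamma:H]}+o(n).
\end{align*}
For $s\in S$, choose a unitary monomial matrix $A_s$ on the span of $(e_x)_{x\in X}$ such that $A_se_x=se_x$ whenever $x,sx\in X$. For each fixed word $w$, the equality $w(A)e_x=we_x$ holds for all but $o(n)$ elements $x\in X$. Hence $A$ is an $o(1)$-solution. Moreover, if $w$ is a word of length $k$ representing $h$, then the $\zeta$-eigenspace of $w(A)$ has dimension at least $n/[\Gamma:H]-o(n)$.

Suppose that $\rho$ is as in Definition~\ref{def:stable}. Comparing the ranks of $\widehat{A_s}$ and $\widehat{\rho(s)}$ gives $|m-n|\leq\varepsilon n$. Pad the smaller matrices with an identity block. Then $\rk(A_s^{\pm1}-\rho(s)^{\pm1})\leq2\varepsilon n$, and so $\rk(w(A)-\rho(h))\leq2k\varepsilon n$. By the claim, $w(A)-\rho(h)$ is injective on the $\zeta$-eigenspace of $w(A)$. This is impossible when $\varepsilon<1/(2k[\Gamma:H])$ and $X$ is far enough along the sequence.
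\end{proof}

\section{Profiles and almost invariant subspaces}\label{sec:profiles}
In this section $K$ is an infinite field and $\Gamma$ is any group. Recall that a subspace $W$ has \emph{profile} $\mu=(\mu_1,\mu_2,\ldots)$ with respect to an operator $\Delta$ if
\begin{align*}
\mu_1+\cdots+\mu_j=\dim(W+\Delta W+\cdots+\Delta^{j-1}W)\quad(j\geq1).
\end{align*}
Fix a $K\Gamma$-module $M$ and a nonzero vector $v\in M$. For a finite set $F\subseteq\Gamma$, let $W_F\subseteq K^F$ be the row space of the matrix whose columns are the vectors $gv$ $(g\in F)$. We describe the profile of $W_F$ with respect to a generic diagonal operator by means of canonical subspaces of $M$.

\begin{definition}
For $t>0$ and a finite-dimensional subspace $U\subseteq M$, put
\begin{align*}
\psi_{F,t}(U)=\#\{g\in F:gv\in U\}-t\dim U,
\end{align*}
and let $h_F(t)$ be the maximum of $\psi_{F,t}$. Set $h_F(0)=|F|$.
\end{definition}

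A maximizer is spanned by some of the vectors $gv$ with $g\in F$, so only finitely many subspaces need to be considered. The function $\psi=\psi_{F,t}$ satisfies
\begin{align}\label{eq:super}
\psi(U)+\psi(U')\leq\psi(U+U')+\psi(U\cap U').
\end{align}
Hence a sum of maximizers is a maximizer. Denote the largest maximizer by $U_F(t)$.

\begin{proposition}\label{prop:levels}\leavevmode
\begin{enumerate}
\item $U_{gF}(t)=gU_F(t)$ for all $g\in\Gamma$.
\item If $F\subseteq F'$, then $U_F(t)\subseteq U_{F'}(t)$.
\item $\int_0^\infty\dim U_F(t)\,dt=|F|$.
\item If $\Delta$ is a generic diagonal operator on $K^F$, then the profile of $W_F$ is the partition of $|F|$ given by $\mu_j=\int_{j-1}^j\dim U_F(t)\,dt$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) is immediate. For (2), write $U=U_F(t)$ and $U'=U_{F'}(t)$. By \eqref{eq:super},
\begin{align*}
\psi_{F',t}(U+U')-\psi_{F',t}(U')&\geq\psi_{F,t}(U+U')-\psi_{F,t}(U')\\
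&\geq\psi_{F,t}(U)-\psi_{F,t}(U\cap U')\geq0.
\end{align*}
Thus $U+U'$ maximizes $\psi_{F',t}$, and $U\subseteq U'$.

The function $h_F$ is a maximum of finitely many affine functions on $[0,\infty)$. Its derivative is $-\dim U_F(t)$ outside a finite set, and it vanishes for $t\geq|F|$. This gives (3).

For (4), let $\Delta=\diag(x_g)_{g\in F}$. Then $\mu_1+\cdots+\mu_j$ is the rank of the family of vectors $(gv,x_ggv,\ldots,x_g^{j-1}gv)\in M^j$. As $x_g$ ranges over $K$, the vector indexed by $g$ ranges over a spanning subset of $(Kgv)^j$. By Rado's theorem on independent transversals \cite[Ch.~11]{Ox}, the largest possible rank is
\begin{align*}
\min_{B\subseteq F}\bigl(|F\setminus B|+j\dim\operatorname{span}(Bv)\bigr)=|F|-h_F(j).
\end{align*}
The largest rank is attained by generic $\Delta$, so $\mu_j=h_F(j-1)-h_F(j)$.
\end{proof}

\begin{example}
Let $\Gamma=\ZZ$ act on $\CC^2$ through $\diag(1,2)$, and take $v=(1,1)$ and $F=\{0,1,2,3,4\}$. The five vectors $gv$ are pairwise independent. Hence $U_F(t)=\CC^2$ for $t\leq5/2$ and $U_F(t)=0$ for $t>5/2$. The profile is $(2,2,1)$.
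\end{example}

By Proposition~\ref{prop:levels}(3), a small enlargement of $F$ can only cause a small total enlargement of the subspaces $U_F(t)$. This is the content of the next proof.

\begin{theorem}\label{thm:folner}
Let $\Gamma$ be amenable, let $S\subseteq\Gamma$ be finite and let $\eta>0$. Every nonzero $K\Gamma$-module contains a nonzero finite-dimensional subspace $U$ with
\begin{align*}
\dim\Bigl(U+\sum_{s\in S}sU\Bigr)\leq(1+\eta)\dim U.
\end{align*}
\end{theorem}
\begin{proof}
Choose a nonempty finite set $F$ such that $F'=F\cup SF$ has at most $(1+\eta)|F|$ elements. By Proposition~\ref{prop:levels}, the subspace $U_{F'}(t)$ contains $U_F(t)$ and every $sU_F(t)$. Therefore
\begin{align*}
\int_0^\infty\dim\Bigl(U_F(t)+\sum_{s\in S}sU_F(t)\Bigr)dt\leq|F'|\leq(1+\eta)\int_0^\infty\dim U_F(t)\,dt.
\end{align*}
So the required inequality holds for $U=U_F(t)$ at some $t$ where this subspace is nonzero.
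\end{proof}

\section{Limit modules and splitting subspaces}\label{sec:limit}
We now set up a language in which errors of small rank disappear. From here on $\Gamma=\langle S\mid\RR\rangle$ is virtually polycyclic. Fix positive integers $n_i\to\infty$ and a nonprincipal ultrafilter $\omega$ on $\NN$. Let $K=\CC^\NN/\omega$ be the ultrapower of $\CC$. It is an algebraically closed field of characteristic zero.

\begin{definition}
A \emph{limit space} $V$ is a sequence $(V_i)$ of finite-dimensional complex vector spaces with $\dim V_i=O(n_i)$. For a limit space $V$ and a sequence $\phi=(\phi_i)$ of linear maps, put
\begin{align*}
\dim V=\lim_\omega\frac{\dim V_i}{n_i},\qquad\rk\phi=\lim_\omega\frac{\rk\phi_i}{n_i}.
\end{align*}
A \emph{morphism} of limit spaces is a sequence of linear maps, taken modulo sequences of rank zero. A \emph{limit module} is a limit space with an action of $\Gamma$ by automorphisms.
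\end{definition}

Limit spaces form a $K$-linear abelian category, namely the quotient of the category of all such sequences by the objects of dimension zero. Kernels, images and cokernels are computed termwise, dimension is additive on exact sequences, and every monomorphism has a left inverse. For a finite-dimensional $K$-vector space $Y$, the limit space $Y\otimes V\cong V^{\dim Y}$ depends functorially on $Y$.

The algebra $K\Gamma$ acts on every limit module $V$. If $L$ is a right ideal with generators $a_1,\ldots,a_k$, put $LV=\sum_ja_jV$. This does not depend on the generators, and it is a submodule when $L$ is two-sided. In what follows, \emph{ideal} means two-sided ideal.

\begin{definition}
A limit module is \emph{standard} if it is given by a sequence of representations of $\Gamma$, each of which is a direct sum of representations whose dimensions are bounded independently of $i$. The \emph{defect} of a limit module $V$ is
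\begin{align*}
\df V=\inf\Bigl(\dim\ker\phi+\dim\coker\phi+\sum_{s\in S}\rk(s\phi-\phi s)\Bigr),
\end{align*}
where $\phi:Y\to V$ runs over all morphisms of limit spaces with $Y$ a standard module.
\end{definition}

Clearly $\df(V\oplus V')\leq\df V+\df V'$. If $M$ is a finite-dimensional $K\Gamma$-module and $Z$ is a limit space, then $M\otimes Z$ is standard. Indeed, the matrices of the generators on $M$ are represented by sequences of complex matrices. For $\omega$-almost all $i$, these are invertible and satisfy the finitely many relations in $\RR$.

Call a limit module \emph{completely reducible} if each of its submodules is a direct summand. This property passes to submodules. The next lemma is the only use of unitarity in the proof of Theorem~\ref{thm:strong}.

\begin{lemma}\label{lem:unitary}
A sequence of $\delta_i$-solutions of size $n_i$, with $\delta_i\to0$, defines a completely reducible limit module.
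\end{lemma}
\begin{proof}
The relations hold up to rank zero, so we obtain a limit module. Represent a submodule by subspaces $U_i\subseteq\CC^{n_i}$, and let $p$ be the sequence of orthogonal projections onto them. Then $(1-p)g^{-1}p=0$ for all $g\in\Gamma$. Taking adjoints preserves rank and exchanges $g^{-1}$ with $g$, so $pg(1-p)=0$. Hence $p$ commutes with $\Gamma$.
\end{proof}

\begin{definition}
Let $\GG$ be a finite-dimensional vector space acting linearly on $X$. A subspace $E\subseteq X$ is \emph{$\GG$-splitting} if the evaluation map $\GG\otimes E\to X$ is injective. We do not require it to be surjective.
\end{definition}

When $\GG$ has basis $1,\Delta,\ldots,\Delta^{d-1}$, this says that the first $d$ parts of the profile of $E$ are equal. The following lemma rests on a standard property of locally linearly dependent operators \cite{Am,BS}.

\begin{lemma}\label{lem:splitting}
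Let $\GG$ have dimension $d\geq1$, and suppose that every nonzero element of $\GG$ acts on $X$ with rank at least $\theta$.
\begin{enumerate}
\item If $X$ is a finite-dimensional vector space over an infinite field, there is a $\GG$-splitting subspace $E$ with $d\dim E\geq\theta-d$.
\item If $X$ is a limit space and $\GG$ is a $K$-vector space, there is a $\GG$-splitting subobject $E$ with $d\dim E\geq\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a maximal $\GG$-splitting subspace $E$ and put $Y=\GG E$. Choose $v\in X$ for which the map $\GG\to X/Y$, $g\mapsto gv$, has the largest possible rank $p$. This map is not injective, since otherwise $v$ could be adjoined to $E$. Let $g_0\neq0$ lie in its kernel, and let $g_1v,\ldots,g_pv$ be independent modulo $Y$.

Suppose that $g_0w\notin Y+\GG v$ for some $w\in X$. For all but finitely many scalars $t$, the vectors
\begin{align*}
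g_0w,\ g_1(v+tw),\ \ldots,\ g_p(v+tw)
\end{align*}
are then independent modulo $Y$. As $g_0(v+tw)\equiv tg_0w$ modulo $Y$, this contradicts the choice of $v$. Hence $g_0X\subseteq Y+\GG v$, and $\theta\leq d\dim E+d$.

For (2), represent a basis of $\GG$ by sequences of operators $g_1^{(i)},\ldots,g_d^{(i)}$. Let $\theta_i$ be the least rank of $\sum_ac_ag_a^{(i)}$ over all nonzero $c\in\CC^d$. A choice of minimizing vectors defines a nonzero element of $K^d$, and hence of $\GG$. Therefore $\lim_\omega\theta_i/n_i\geq\theta$. Now apply (1) for each $i$, noting that $d/n_i\to0$.
\end{proof}

\section{Tiles over prime quotients}\label{sec:tiles}
In this section $\Lambda=K\Gamma/P$ for a prime ideal $P$. A \emph{module} is either a finite-dimensional $\Lambda$-module or a limit module annihilated by $P$. We write $\rk_Xg$ for the rank of $g\in\Lambda$ on a module $X$.

Finite products and intersections of nonzero ideals of $\Lambda$ are nonzero. By Goldie's theorem \cite{GW}, the regular elements of $\Lambda$ (those that are not zero divisors) can be inverted, giving a matrix ring $Q=\mathrm{M}_r(D)$ over a division ring. Every finite subset of $Q$ has a common left denominator and a common right denominator. Let $e_{ab}$ $(1\leq a,b\leq r)$ be the matrix units of $Q$.

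Our first task is to bound the rank of a single element in terms of an ideal. The proof puts a block matrix into echelon form, and uses the fact that the sizes of its pivot blocks add up to at most $\dim X$.

\begin{lemma}\label{lem:pivot}
Let $L$ be a right ideal of $\Lambda$ containing a regular element, and let $\eta>0$. There is a nonzero ideal $J$ such that, for every module $X$,
\begin{align*}
\dim LX\geq\dim JX-\eta\dim X.
\end{align*}
\end{lemma}
\begin{proof}
By Noetherian induction, assume that the assertion holds, for all $\eta$, for every right ideal properly containing $L$. If $L$ contains a nonzero ideal, take that ideal for $J$. Suppose that it does not, and fix an integer $m\geq2/\eta$.

We choose $x_1,\ldots,x_m\in\Lambda$ successively. Given $x_1,\ldots,x_{j-1}$, consider the right ideal
\begin{align*}
N_j=\{a\in\Lambda:x_ia\in L\text{ for all }i<j\}.
\end{align*}
If $c\in L$ is regular, then $N_j$ contains a common right denominator of the elements $c^{-1}x_i$. Thus $\Lambda N_j$ is a nonzero ideal, and so it is not contained in $L$. Choose $x_j$ with $x_jN_j\not\subseteq L$, and put $L_j=L+x_jN_j$.

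For a module $X$, let $X_j$ be the kernel of the map $X\to(X/LX)^{j-1}$ with components $x_1,\ldots,x_{j-1}$. Then $X_j\supseteq N_jX$, and
\begin{align*}
X_j/X_{j+1}\cong(x_jX_j+LX)/LX\supseteq L_jX/LX.
\end{align*}
Summing over $j$ gives
\begin{align*}
\sum_{j=1}^m(\dim L_jX-\dim LX)\leq\dim X.
\end{align*}
Hence $\dim LX\geq\dim L_jX-\frac{\eta}{2}\dim X$ for some $j$. Each $L_j$ properly contains $L$, so the induction hypothesis provides an ideal $J_j$ for $L_j$ and $\eta/2$. Take $J=J_1\cap\cdots\cap J_m$.
\end{proof}

\begin{corollary}\label{cor:rank}
Let $g\in\Lambda$ be nonzero and let $\eta>0$. There is a nonzero ideal $J$ such that, for every module $X$,
\begin{align*}
r\rk_Xg\geq\dim JX-\eta\dim X.
\end{align*}
\end{corollary}
\begin{proof}
Since $g$ is a nonzero matrix over $D$, we can write $1=\sum_{a=1}^rp_agq_a$ with $p_a,q_a\in Q$. Clearing denominators on both sides gives a regular element $c=\sum_{a=1}^rp_a'gq_a'$ with $p_a',q_a'\in\Lambda$. Thus $r\rk_Xg\geq\rk_Xc$. Apply Lemma~\ref{lem:pivot} to $L=c\Lambda$.
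\end{proof}

For a finite-dimensional subspace $T\subseteq Q$, put $T^\circ=\{t\in T:st\in T\text{ for all }s\in S\}$. The subspace $T$ in the next proposition is our tile.

\begin{proposition}\label{prop:tile}
For each $\eta>0$ there are nonzero finite-dimensional subspaces $T$ and $\GG$ of $\Lambda$ with the following properties.
\begin{enumerate}
\item $\dim T^\circ\geq(1-\eta)\dim T$.
\item $\dim T=r\dim\GG$.
\item In every module, each $\GG$-splitting subspace is $T$-splitting.
\end{enumerate}
\end{proposition}
\begin{proof}
Theorem~\ref{thm:folner} gives nonzero finite-dimensional subspaces $U_k\subseteq\Lambda$ such that
\begin{align*}
d_k(q):=\dim\bigl((U_k+qU_k)/U_k\bigr)
\end{align*}
is $o(\dim U_k)$ for every $q\in S$. For $q,q'\in Q$, both $d_k(q+q')$ and $d_k(qq')$ are at most $d_k(q)+d_k(q')$. Also $d_k(q^{-1})=d_k(q)$ for invertible $q$, and $d_k$ vanishes on scalars. It follows that $d_k(q)=o(\dim U_k)$ for every $q\in Q$. Put
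\begin{align*}
\FF_k=\sum_be_{1b}U_k,\qquad T_k=\sum_{a,b}e_{ab}U_k=\bigoplus_ae_{a1}\FF_k.
\end{align*}
Then $U_k\subseteq T_k\subseteq T_k+\sum_ssT_k$, and the last space has dimension $(1+o(1))\dim U_k$. Fix $k$ so large that $T_k$ satisfies (1).

Choose regular elements $c,c'$ such that $T_kc\subseteq\Lambda$ and $u_a:=c'e_{1a}\in\Lambda$ for all $a$. Put $T=T_kc$ and $\GG=c'\FF_kc=u_1T$. Right multiplication by $c$ does not affect (1). The map $t\mapsto(u_1t,\ldots,u_rt)$ is a linear bijection $T\to\GG^r$, which proves (2). Under this bijection, the composite
\begin{align*}
T\otimes E\longrightarrow X\xrightarrow{\ (u_1,\ldots,u_r)\ }X^r
\end{align*}
becomes the direct sum of $r$ copies of the evaluation map $\GG\otimes E\to X$. This proves (3).
\end{proof}

We also need a finite-dimensional module which can be almost filled with copies of $T$.

\begin{proposition}\label{prop:model}
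Suppose that every nonzero ideal of $\Lambda$ acts nontrivially on some finite-dimensional simple module. Let $T$ and $\GG$ be as in Proposition~\ref{prop:tile}. Then there are a nonzero finite-dimensional module $M$ and a $T$-splitting subspace $E'\subseteq M$ with
\begin{align*}
\dim(T\otimes E')\geq(1-2\eta)\dim M.
\end{align*}
\end{proposition}
\begin{proof}
We may assume that $\eta<1$. Let $d=\dim\GG$. For a finite-dimensional module $M$, the set
\begin{align*}
B(M)=\{[g]\in\mathbb{P}(\GG):r\rk_Mg<(1-\eta/2)\dim M\}
\end{align*}
is Zariski closed. Given finitely many points of $\mathbb{P}(\GG)$, let $J$ be the intersection of the ideals attached to them by Corollary~\ref{cor:rank} with parameter $\eta/2$. By hypothesis, some finite-dimensional simple module $M$ satisfies $JM=M$. For this module, $B(M)$ contains none of the given points.

Fix $N\geq2d/\eta$. By the previous paragraph we can choose $M_1,\ldots,M_N$ successively so that $B(M_j)$ contains no irreducible component of any of the sets $\bigcap_{i\in I}B(M_i)$ with $I\subseteq\{1,\ldots,j-1\}$. Here the empty intersection is $\mathbb{P}(\GG)$. Any $k$ of the sets $B(M_j)$ then meet in dimension at most $d-1-k$, so each point lies in fewer than $d$ of them.

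Replace the $M_j$ by multiples of equal dimension, and let $M$ be their direct sum. For every nonzero $g\in\GG$,
\begin{align*}
r\rk_Mg\geq(1-d/N)(1-\eta/2)\dim M\geq(1-\eta)\dim M.
\end{align*}
Passing to a further multiple, assume that $rd\leq\eta\dim M$. Lemma~\ref{lem:splitting}(1) gives a $\GG$-splitting subspace $E'$ with $rd\dim E'\geq(1-\eta)\dim M-rd$. Now use parts (2) and (3) of Proposition~\ref{prop:tile}.
\end{proof}

\section{Prime ideals and finite-dimensional representations}\label{sec:prime}
In this section we verify the hypothesis of Proposition~\ref{prop:model} for unobstructed groups. All groups are virtually polycyclic. Call an ideal of a group algebra over $K$ \emph{closed} if it is an intersection of annihilators of finite-dimensional simple modules. Equivalently, it is the common annihilator of a family of finite-dimensional semisimple modules.

Let $\FC(G)$ be the subgroup of elements of $G$ with finitely many conjugates. A prime ideal $P$ of $KG$ is \emph{faithful} if $g-1\in P$ only for $g=1$. We quote two results. The first combines Theorems C1 and C2 of \cite{Ro} with the fact that quotients of orbitally sound groups are orbitally sound.

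\begin{theorem}[Roseblade]\label{thm:roseblade}
A virtually polycyclic group has a normal subgroup $\Gamma_0$ of finite index with the following property. If $G$ is a quotient of $\Gamma_0$ and $P$ is a faithful prime ideal of $KG$, then
\begin{align*}
P=\bigl(P\cap K[\FC(G)]\bigr)KG.
\end{align*}
\end{theorem}

\begin{theorem}[Lorenz and Passman \cite{LP}; see {\cite[Thm.\ 16.2]{Pa}}]\label{thm:LP}
If $H$ is a normal subgroup of finite index in $G$ and $P$ is a prime ideal of $KG$, then $P$ is a minimal prime over $(P\cap KH)KG$.
\end{theorem}

\begin{lemma}\label{lem:closed}
Let $H$ be a normal subgroup of $G$, let $P$ be a prime ideal of $KG$, and put $I=P\cap KH$.
\begin{enumerate}
\item The ideal $I$ is a finite intersection of prime ideals of $KH$.
\item If $H$ has finite index and $I$ is closed, then $P$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
As $KH$ is Noetherian, the prime radical $\mathfrak n$ of $I$ is a finite intersection of primes, and $\mathfrak n^k\subseteq I$ for some $k$. It is invariant under conjugation by $G$, so $(\mathfrak nKG)^k=\mathfrak n^kKG\subseteq P$. Hence $\mathfrak n=I$, which proves (1).

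For (2), induce to $G$ all the finite-dimensional simple $KH$-modules annihilated by $I$. The resulting modules are semisimple over $H$, and hence over $G$ by Maschke's theorem. Since $I$ is closed and invariant under conjugation, their common annihilator is $I\cdot KG$. Thus $I\cdot KG=\bigcap_\alpha Q_\alpha$, where each $Q_\alpha$ is the annihilator of a finite-dimensional simple module.

Let $P_1,\ldots,P_k$ be the minimal primes over $I\cdot KG$. By Theorem~\ref{thm:LP} we may take $P_1=P$. Let $I_j$ be the intersection of those $Q_\alpha$ that contain $P_j$. Each $Q_\alpha$ is prime and so contains some $P_j$. Therefore $\bigcap_jI_j=I\cdot KG\subseteq P$, and $I_j\subseteq P$ for some $j$. Since $P_j\subseteq I_j$, this forces $j=1$ and $P=I_1$.
\end{proof}

\begin{theorem}\label{thm:closed}
If $\Gamma$ is not obstructed, then every prime ideal of $K\Gamma$ is closed.
\end{theorem}
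\begin{proof}
Let $\Gamma_0$ be as in Theorem~\ref{thm:roseblade}. By Lemma~\ref{lem:closed} it suffices to treat the prime ideals of $K\Gamma_0$. After factoring out the group elements congruent to $1$, we may assume that $P$ is a faithful prime of $KG$, where $G$ is a quotient of $\Gamma_0$.

The group $\FC(G)$ is finitely generated, so its centralizer has finite index. Choose a torsion-free normal subgroup $G_1$ of finite index in $G$ inside this centralizer, and put $Z=\FC(G)\cap G_1$. Then $Z$ is normal in $G$ and central in $G_1$. The group $G_1$ is a quotient of a subgroup of finite index in $\Gamma$. Since $\Gamma$ is not obstructed, $Z\cap G_1'$ is finite, and hence trivial.

Thus $Z$ embeds in the finitely generated abelian group $G_1/G_1'$. Choose a subgroup of $G_1/G_1'$ that meets $Z$ trivially and generates with it a subgroup of finite index. If $G_2\subseteq G_1$ is its preimage, then $G_3=Z\times G_2$ has finite index in $G$, and $\FC(G)\cap G_3=Z$.

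By Theorem~\ref{thm:roseblade}, an element of $KG$ lies in $P$ if and only if each of its components along the cosets of $\FC(G)$ does. Consequently, with $\mathfrak b=P\cap KZ$,
\begin{align*}
KG_3/(P\cap KG_3)\cong(KZ/\mathfrak b)\otimes_KKG_2.
\end{align*}
The ideal $\mathfrak b$ is radical by Lemma~\ref{lem:closed}(1). By the Nullstellensatz, the characters of $KZ/\mathfrak b$ separate its elements. Since $G_2$ is residually finite, the algebra above acts faithfully on the family of tensor products of these characters with the regular representations of the finite quotients of $G_2$. These modules are semisimple, so $P\cap KG_3$ is closed.

Let $G_4\subseteq G_3$ be a normal subgroup of finite index in $G$. By Clifford's theorem the same modules are semisimple over $G_4$, so $P\cap KG_4$ is closed. Lemma~\ref{lem:closed}(2) now shows that $P$ is closed.
\end{proof}

\section{The stability theorem and its consequences}\label{sec:proof}
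We now combine the previous sections. The main step is to tile a limit module and a finite-dimensional module with the same tile, and then to match the two tilings.

\begin{theorem}\label{thm:defect}
If $\Gamma$ is not obstructed, then every completely reducible limit module has defect zero.
\end{theorem}
\begin{proof}
Suppose not. Let $P$ be maximal among the ideals of $K\Gamma$ that annihilate some completely reducible limit module of positive defect, and let $V$ be such a module for $P$. Since $V\neq0$, the ideal $P$ is proper.

If an ideal $J$ properly contains $P$, write $V=JV\oplus V'$. The module $V'\cong V/JV$ is completely reducible and is annihilated by $J$, so its defect is zero. Hence
\begin{align}\label{eq:defJ}
\df V\leq\df(JV).
\end{align}
It follows that $P$ is prime. Indeed, if $J_1$ and $J_2$ properly contain $P$ and $J_1J_2\subseteq P$, then $J_2V$ is annihilated by $J_1$ and has defect zero, contrary to \eqref{eq:defJ}.

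Put $\Lambda=K\Gamma/P$ and fix $0<\eta\leq1/4$. Choose a nonzero ideal $J$ of $\Lambda$ for which $\dim JV$ is within $\eta$ of its infimum over all nonzero ideals, and put $X=JV$. For every nonzero ideal $J'$ of $\Lambda$,
\begin{align*}
\dim J'X=\dim(J'J)V\geq\dim X-\eta.
\end{align*}
Applying Corollary~\ref{cor:rank} with an arbitrarily small parameter, we obtain
\begin{align*}
r\rk_Xg\geq\dim X-\eta\quad(0\neq g\in\Lambda).
\end{align*}
Let $T$ and $\GG$ be as in Proposition~\ref{prop:tile}. By Lemma~\ref{lem:splitting}(2), there is a subobject $E\subseteq X$ such that the evaluation map
\begin{align*}
\alpha:T\otimes E\to X
\end{align*}
is a monomorphism with $\dim\coker\alpha\leq\eta$.

By Theorem~\ref{thm:closed}, the hypothesis of Proposition~\ref{prop:model} holds. Let $E'\subseteq M$ be as in that proposition. Choose a limit space $Z$ with $\dim Z_i=\lfloor\dim E_i/\dim E'\rfloor$, and identify $E$ with $E'\otimes Z$. The module $Y=M\otimes Z$ is standard, and evaluation in $M$ gives a monomorphism
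\begin{align*}
\beta:T\otimes E\to Y
\end{align*}
with $\dim\coker\beta\leq2\eta\dim Y$. In particular $\dim Y\leq2\dim V$, and so $\dim\coker\beta\leq4\eta\dim V$.

Let $\phi:Y\to X$ be the composite of $\alpha$ with a left inverse of $\beta$. Then $\phi\beta=\alpha$, and
\begin{align*}
\dim\ker\phi\leq4\eta\dim V,\qquad\dim\coker\phi\leq\eta.
\end{align*}
For $s\in S$, both $\alpha$ and $\beta$ are evaluation maps, so on $T^\circ\otimes E$ we have
\begin{align*}
s\phi\beta=s\alpha=\alpha(s\otimes1)=\phi\beta(s\otimes1)=\phi s\beta.
\end{align*}
Thus $s\phi-\phi s$ vanishes on $\beta(T^\circ\otimes E)$, which has codimension at most $5\eta\dim V$ in $Y$. By \eqref{eq:defJ},
\begin{align*}
\df V\leq\df X\leq\eta\bigl(1+(4+5|S|)\dim V\bigr).
\end{align*}
Since $\eta$ is arbitrary, $\df V=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Suppose that the assertion fails for some $\varepsilon$. Then for each $i$ there is a $(1/i)$-solution $A^{(i)}$, of some size $n_i$, which admits no representation as required with $N=i$. We have $n_i\geq i$, since otherwise $A^{(i)}$ would itself be such a representation. By Lemma~\ref{lem:unitary} and Theorem~\ref{thm:defect}, the resulting limit module $V$ has dimension one and defect zero.

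Put $\eta=\varepsilon/6$, and choose a standard module $Y$ and a morphism $\phi:Y\to V$ for which the sum defining the defect is less than $\eta$. Then $|\dim Y-1|<\eta$. By deleting summands of bounded dimension from $Y_i$ and adding trivial summands, we obtain representations $Y_i'$ of dimension exactly $n_i$. This can be done so that $Y$ and $Y'$ have a common summand $Y''$ of codimension less than $\eta$ in each.

Let $C_i$ be a complement to $\ker\phi_i\cap Y_i''$ in $Y_i''$. Then $C$ has codimension less than $2\eta$ in $Y'$. Choose isomorphisms $\phi_i':Y_i'\to\CC^{n_i}$ which agree with $\phi_i$ on $C_i$. For $s\in S$, the morphism $s\phi'-\phi's$ vanishes on
\begin{align*}
C\cap s^{-1}C\cap\ker(s\phi-\phi s),
\end{align*}
so its rank is less than $5\eta$. Transport the representation $Y_i'$ to $\CC^{n_i}$ by $\phi_i'$, and call the result $\rho_i$. For $\omega$-almost all $i$, its summands have dimension at most $i$, and $\rk(A_s^{(i)}-\rho_i(s))\leq\varepsilon n_i$ for all $s\in S$. This contradicts the choice of $A^{(i)}$.
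\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:strong} and Proposition~\ref{prop:unstable}.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By Lemma~\ref{lem:transfer}, a group is obstructed if and only if any given subgroup of finite index is obstructed. A group with an obstructed quotient is clearly obstructed. This proves (3).

For (1) we may therefore assume that $\Gamma$ is torsion-free nilpotent. If it is abelian, it is not obstructed. Otherwise the last nontrivial term of its lower central series is an infinite subgroup of $Z(\Gamma)\cap\Gamma'$.

For (2), suppose first that $A$ has a Jordan block of size at least two whose eigenvalue is an $m$th root of unity. Put $B=A^m$. The quotient of $\ZZ^d\rtimes_B\ZZ$ by $(B-I)^2\ZZ^d$ has commutator subgroup $(B-I)\ZZ^d/(B-I)^2\ZZ^d$, which is infinite and central. So the group is obstructed.

Suppose next that there is no such block. Every subgroup of finite index contains $H=m\ZZ^d\rtimes m\ZZ$ for some $m$, and by Lemma~\ref{lem:transfer} it suffices to examine quotients $G$ of these subgroups. With $B=A^m$ we have $H'=(B-I)m\ZZ^d$. The endomorphism $B-I$ of $H'$ is injective, so it has finite cokernel. The endomorphism it induces on the finitely generated abelian group $G'$ also has finite cokernel, and hence finite kernel. This kernel contains $Z(G)\cap G'$.
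\end{proof}

\begin{example}
Stability does not pass to subgroups. Let $N$ be the group of upper unitriangular $3\times3$ matrices over $\ZZ[\sqrt2]$, let $u=1+\sqrt2$, and let $\Gamma=N\rtimes\langle t\rangle$ with $t=\diag(u^2,u,1)$. The element $t$ acts as multiplication by $u$ on $N/Z(N)$ and by $u^2$ on $Z(N)$. For $m\geq1$, it follows that $t^m$ has only finitely many fixed points on each $t^m$-invariant subquotient of either group. Since $\Gamma'\subseteq N$, a central element of $G'$ has finite order whenever $G$ is a quotient of a subgroup of finite index. Thus $\Gamma$ is stable, although it contains the Heisenberg group.
\end{example}

\begin{remark}
The proof of Theorem~\ref{thm:strong} uses an ultrafilter and gives no explicit value of $\delta$ or $N$. As in Definition~\ref{def:stable}, the representation $\rho$ is not asserted to be unitary.
\end{remark}

\begin{thebibliography}{99}
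\bibitem{Am} S.~A. Amitsur, Generalized polynomial identities and pivotal monomials, \emph{Trans. Amer. Math. Soc.} 114 (1965).
\bibitem{AP} G.~Arzhantseva and L.~P\u{a}unescu, Almost commuting permutations are near commuting permutations, \emph{J. Funct. Anal.} 269 (2015).
\bibitem{Bac} B.~Bachner, arXiv preprint on the conjugacy of linear sofic approximations of amenable algebras.
\bibitem{Bar} L.~Bartholdi, On amenability of group algebras, I, \emph{Israel J. Math.} 168 (2008).
\bibitem{BBG} T.~Bauer, G.~Blachar and B.~Greenfeld, Rank-stability of polynomial equations, arXiv:2401.04676.
\bibitem{BLT} O.~Becker, A.~Lubotzky and A.~Thom, Stability and invariant random subgroups, \emph{Duke Math. J.} 168 (2019).
\bibitem{BCRR} E.~A. Bender, R.~Coley, D.~P. Robbins and H.~Rumsey, Jr., Enumeration of subspaces by dimension sequence, \emph{J. Combin. Theory Ser. A} 59 (1992).
\bibitem{BS} M.~Bre\v{s}ar and P.~\v{S}emrl, On locally linearly dependent operators and derivations, \emph{Trans. Amer. Math. Soc.} 351 (1999).
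\bibitem{DdS} J.~A. Dias da Silva, On the $\mu$-colorings of a matroid, \emph{Linear Multilinear Algebra} 27 (1990).
\bibitem{El} G.~Elek, Infinite dimensional representations of finite dimensional algebras and amenability, \emph{Math. Ann.} 369 (2017).
\bibitem{EG} G.~Elek and \L.~Grabowski, Almost commuting matrices with respect to the rank metric, \emph{Groups Geom. Dyn.} 15 (2021), 1059--1083.
\bibitem{Fu} S.~Fujishige, Theory of principal partitions revisited, in \emph{Research Trends in Combinatorial Optimization}, Springer, 2009.
\bibitem{GW} K.~R. Goodearl and R.~B. Warfield, Jr., \emph{An Introduction to Noncommutative Noetherian Rings}, second edition, Cambridge University Press, 2004.
\bibitem{HS} D.~Hadwin and T.~Shulman, Stability of group relations under small Hilbert--Schmidt perturbations, \emph{J. Funct. Anal.} 275 (2018).
\bibitem{JL} A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez, On the space of Sylvester matrix rank functions, arXiv preprint.
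\bibitem{LP} M.~Lorenz and D.~S. Passman, Prime ideals in crossed products of finite groups, \emph{Israel J. Math.} 33 (1979).
\bibitem{Ox} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.
\bibitem{Pa} D.~S. Passman, \emph{Infinite Crossed Products}, Academic Press, 1989.
\bibitem{PR} A.~Prasad and S.~Ram, Set partitions, tableaux, and subspace profiles under regular diagonal matrices, \emph{European J. Combin.} 124 (2025).
\bibitem{RS} S.~Ram and M.~J. Schlosser, Diagonal operators, $q$-Whittaker functions and rook theory, arXiv:2309.06401.
\bibitem{Ro} J.~E. Roseblade, Prime ideals in group rings of polycyclic groups, \emph{Proc. London Math. Soc.} (3) 36 (1978).
\bibitem{Se} D.~Segal, \emph{Polycyclic Groups}, Cambridge University Press, 1983.
\bibitem{St} J.~T. Stafford, Generating modules efficiently: algebraic $K$-theory for noncommutative Noetherian rings, \emph{J. Algebra} 69 (1981).
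\end{thebibliography}
\end{document}
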